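\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\spn}{\mathfrak{sp}_{2n}}
\newcommand{\Sp}{\mathrm{Sp}_{2n}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}_1}
\newcommand{\Ahat}{\hat{\mathrm A}}
\newcommand{\ii}{\mathrm i}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[The Weyl algebra cocycle as a Chern character]
{The Weyl algebra cocycle as a Chern character and the canonical trace}
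\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write the Feigin--Felder--Shoikhet cocycle of the Weyl algebra as the
trace of an exponential. This gives short proofs that it is a basic
Hochschild cocycle and that it computes the canonical trace in deformation
quantization. The local Riemann--Roch--Hirzebruch theorem becomes the
independence of a Chern character of the choice of connection.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a symplectic manifold of dimension $2n$. Fedosov
\cite{F} quantizes $M$ by means of a flat connection
$D=\nabla+[A,\ ]_\epsilon$ on a bundle of Weyl algebras. The horizontal
sections form the deformed algebra of functions. Those with compact support
carry a canonical trace, which in every quantum Darboux chart is the
Liouville integral divided by $(2\pi\ii\epsilon)^n$. Feigin, Felder and
Shoikhet \cite{FFS} found an explicit Hochschild cocycle $\tau_{2n}$ of the
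Weyl algebra which computes this trace without the use of charts.

\begin{thm}[Feigin--Felder--Shoikhet]\label{t-main}
The canonical trace is
\[
\Tr_D(f)=\frac{(-1)^n}{(2\pi\ii\epsilon)^n}
\int_M\tau_{2n}(f\otimes A\otimes\cdots\otimes A).
\]
If $M$ is compact and $\Omega$ is the Weyl curvature of $D$, then
\[
\Tr_D(1)=\frac1{(2\pi\ii)^n}\int_M\Ahat(TM)\,e^{-\Omega/\epsilon}.
\]
\end{thm}

The second formula is due to Fedosov \cite{F} and Nest--Tsygan \cite{NT}.
There are three results of \cite{FFS} behind this statement: $\tau_{2n}$ is
an $\spn$-basic cocycle (Theorem \ref{t-cocycle} below), it yields the trace
(Theorem \ref{t-trace}), and it obeys the local Riemann--Roch--Hirzebruch
formula of Feigin and Tsygan \cite{FT2} (Theorem \ref{t-RRH}). Our aim is to
deduce all three from one observation.

We adjoin to the Weyl algebra, with generators $y_i$, even variables $z_i$
and odd variables $\theta_i$, and put $\gamma=\sum\theta_iy_i$ and
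$\delta=\sum z_i\,\partial/\partial\theta_i$. There is an elementary trace
$\Str$ for which the integrand in Theorem \ref{t-main} is
\[
(-1)^n\tau_{2n}(f\otimes A\otimes\cdots\otimes A)
=\Str\bigl(f\,e^{(D+\delta)\gamma}\bigr).
\]
The exponential of a coboundary is closed, and this gives the cocycle
identity and the trace property. Up to a central term, the exponent is also
the curvature of a superconnection. Deforming that superconnection linearly
to an ordinary connection gives the Riemann--Roch--Hirzebruch formula.

The largest saving is in this last step. The proof in \cite{FFS} uses the
stable cohomology of matrix Lie algebras over the Weyl algebra, three
spectral sequences, a Gelfand--Fuchs computation and a sum over graphs. It is
an input to the index theorems of Chen--Dolgushev \cite{CD} and Willwacher
\cite{W}. Grady--Li--Li \cite{GLL} and Gui--Li--Xu \cite{GLX} take another
route, surveyed in \cite{L}. They build a trace in the Batalin--Vilkovisky
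formalism, show that a suitable class does not depend on Planck's constant,
and compute its one-loop limit by Feynman diagrams. Here we need only the
usual transgression argument and a first order differential equation. The
theory of Fedosov connections is quoted in \ref{ss-Fedosov}, since it is
needed to state the trace formula. No result of \cite{FFS} is assumed.

The ingredients have precedents. Our expression for $\tau_{2n}$ has the shape
of the Jaffe--Lesniewski--Osterwalder cocycle \cite{JLO}, and it was Quillen
\cite{Q} who treated such cocycles as exponentials in an algebra of cochains.
The use of $z$ and $\theta$ comes from the Mathai--Quillen formalism
\cite{MQ}. The two closest works are those of Sharapov--Skvortsov \cite{SS},
who obtain $\tau_{2n}$ by descent from a form
$e^{2\ii\omega(z,y)}dz^1\cdots dz^{2n}$, and of Perrot \cite{P}, who obtains
the Todd class for pseudodifferential symbols from an algebraic trace on a
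bimodule generated by a formal heat kernel. The factor $e^{\gamma^2}$ in
Sect.~\ref{s-RRH} corresponds to the cyclic extension of $\tau_{2n}$ in
\cite{W,PPT}. The reduction to a Darboux chart in Sect.~\ref{s-trace} follows
\cite{FFS}.

\section{The Hochschild cocycle of the Weyl algebra}\label{s-Hoch}

\subsection{The Weyl algebra}
Let $K=\CC(\!(\epsilon)\!)$, and write $y_{2r-1}=p_r$, $y_{2r}=q_r$ for
$1\le r\le n$. The Weyl algebra is $\A=\CC[[y]](\!(\epsilon)\!)$ with the
Moyal product
\[
ab=\mathrm{mult}\,\bigl(e^{\epsilon\alpha}(a\otimes b)\bigr),\qquad
\alpha=\frac12\sum_r(\partial_{p_r}\otimes\partial_{q_r}
-\partial_{q_r}\otimes\partial_{p_r}).
\]
Here $\mathrm{mult}(a\otimes b)=a\cdot b$ is the commutative product, which
we always mark by a dot. Exponentials in $\A$ refer to the Moyal product. For
linear functions of $y$ the two exponentials agree. We set
$[a,b]_\epsilon=[a,b]/\epsilon$, so that
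$[p_r,\ ]_\epsilon=\partial_{q_r}$ and $[q_r,\ ]_\epsilon=-\partial_{p_r}$.
With this bracket the quadratic forms in $y$ make up the Lie algebra $\spn$.

The subalgebra $\A^+=\CC[[y,\epsilon]]$ is filtered by $\deg y_i=1$,
$\deg\epsilon=2$. All cochains below take values in
$\CC[\epsilon,\epsilon^{-1}]$ on the polynomial Weyl algebra
$\A^{\mathrm{pol}}=\CC[\epsilon,\epsilon^{-1}][y]$, so the results for $\A$
restrict to $\A^{\mathrm{pol}}$.

\subsection{The cocycle}
On $\A^{\otimes(k+1)}$ let $\alpha_{ij}$ be $\alpha$ acting in the factors
$i$ and $j$, and let $\mu(a_0\otimes\cdots\otimes a_k)=a_0(0)\cdots a_k(0)$.
Let $\Delta_k$ be the simplex $0=u_0\le u_1\le\dots\le u_k\le1$. Put
\[
\pi_{2n}(a_0\otimes\cdots\otimes a_{2n})=\sum_{\sigma\in S_{2n}}
\sign(\sigma)\,a_0\otimes\partial_{y_{\sigma(1)}}a_1\otimes\cdots\otimes
\partial_{y_{\sigma(2n)}}a_{2n}.
\]
The cochain of \cite{FFS} is
\[
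\tau_{2n}=\int_{\Delta_{2n}}\mu\circ\prod_{0\le i<j\le2n}
e^{\epsilon(2u_i-2u_j+1)\alpha_{ij}}\circ\pi_{2n}\;du.
\]

\begin{thm}\label{t-cocycle}\
\begin{enumerate}
\item[(i)] $\tau_{2n}$ is an $\Sp(\CC)$-invariant normalized Hochschild
cocycle. That is, it is invariant, it vanishes when one of
$a_1,\dots,a_{2n}$ is constant, and
\begin{multline*}
\sum_{j=0}^{2n}(-1)^j\tau_{2n}(a_0\otimes\cdots\otimes a_ja_{j+1}\otimes
\cdots\otimes a_{2n+1})\\
=\tau_{2n}(a_{2n+1}a_0\otimes a_1\otimes\cdots\otimes a_{2n}).
\end{multline*}
\item[(ii)] It takes the value $1$ on
$c_{2n}=\sum_\sigma\sign(\sigma)\,1\otimes y_{\sigma(1)}\otimes\cdots\otimes
y_{\sigma(2n)}$.
\item[(iii)] For $a\in\spn$,
\[
\sum_{i=1}^{2n}(-1)^i\tau_{2n}(a_0\otimes\cdots\otimes a_{i-1}\otimes a
\otimes a_i\otimes\cdots\otimes a_{2n-1})=0.
\]
\end{enumerate}
\end{thm}

The Hochschild homology of $\A^{\mathrm{pol}}$ is free of rank one on the
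class of $c_{2n}$ \cite{FT1}, so (ii) says that $\tau_{2n}$ generates the
cohomology. We make no use of this. The theorem is proved in
\ref{ss-proof}.

\subsection{A trace}
Let $z_1,\dots,z_{2n}$ be central variables and $\ell=\sum z_iy_i$. Inside
$\A[[z]]$ consider
\[
\mathcal P=\CC[[y]][z](\!(\epsilon)\!),\qquad
\mathcal M=\mathcal P\cdot e^{\ell}.
\]
By the Moyal formula, $\mathcal P$ is a subalgebra and $\mathcal M$ is a
$\mathcal P$-bimodule. Both are stable under differentiation in $y$ and $z$.
Define $T:\mathcal M\to K$, order by order in $\epsilon$, by
\[
T\bigl(z^Ia(y)\cdot e^\ell\bigr)=\bigl((-\partial_y)^Ia\bigr)(0).
\]
One may think of $T$ as integration over $y$ and $z$, the $z$-integral of
$e^\ell$ being the delta function at $y=0$.

\begin{lemma}\label{l-trace}
For $m\in\mathcal M$ and $a\in\mathcal P$,
\[
T(\partial_{y_i}m)=T(\partial_{z_i}m)=0,\qquad T(am)=T(ma).
\]
\end{lemma}

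\begin{proof}
Take $m=z^If(y)\cdot e^\ell$. Then
$\partial_{y_i}m=z^I(\partial_{y_i}f+z_if)\cdot e^\ell$, which $T$ kills by
definition. Next,
$\partial_{z_i}m=(I_iz^{I-e_i}f+z^Iy_i\cdot f)\cdot e^\ell$, which $T$ kills
by the Leibniz rule. Finally,
\[
2\,\mathrm{mult}\,\alpha(f\otimes g)=\sum_r\bigl(
\partial_{p_r}(f\cdot\partial_{q_r}g)-\partial_{q_r}(f\cdot\partial_{p_r}g)
\bigr).
\]
So in each order of $\epsilon$ both $am$ and $ma$ differ from $a\cdot m$ by
$y$-derivatives.
\end{proof}

We expand exponentials by Duhamel's formula
\begin{equation}\label{e-Duhamel}
e^{\ell+X}=\sum_{k\ge0}\int_{\Delta_k}
e^{u_1\ell}Xe^{(u_2-u_1)\ell}X\cdots Xe^{(1-u_k)\ell}\,du.
\end{equation}
Here $X$ will be $\A$-valued, and each of its terms will contain an odd
variable, a form or cochain of positive degree, or a formal parameter. The
sum is then finite in each degree. The integrand equals
$X(u_1)\cdots X(u_k)e^\ell$ with $X(u)=e^{u\ad\ell}X$. As $\ad\ell$ is
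divisible by $\epsilon$, it has values in $\mathcal M$ and is polynomial in
$u$ in each order of $\epsilon$. Thus $T$ can be applied under the integral.

\begin{lemma}\label{l-corr}
For $a_0,\dots,a_k\in\A$,
\begin{multline*}
T\bigl(a_0e^{u_1\ell}a_1e^{(u_2-u_1)\ell}\cdots a_ke^{(1-u_k)\ell}\bigr)\\
=\mu\prod_{0\le i<j\le k}e^{\epsilon(2u_i-2u_j+1)\alpha_{ij}}
(a_0\otimes\cdots\otimes a_k).
\end{multline*}
\end{lemma}

\begin{proof}
It is enough to take generating series $a_i=e^{\xi_i\cdot y}$. They multiply
by the rule
$e^{\xi\cdot y}e^{\eta\cdot y}=e^{\epsilon\alpha(\xi,\eta)}
e^{(\xi+\eta)\cdot y}$, where $\alpha(\xi,\eta)$ is the symbol of $\alpha$, a
skew form. The multiples of $\ell$ to the left of $a_i$ add up to $u_i\ell$,
and those to its right add up to $(1-u_i)\ell$. With $\xi=\sum\xi_j$, the
product is therefore
\[
\exp\Bigl(\epsilon\sum_{i<j}\alpha(\xi_i,\xi_j)
+\epsilon\sum_i(1-2u_i)\alpha(\xi_i,z)\Bigr)\,e^{\xi\cdot y}\cdot e^\ell.
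\]
Applying $T$ substitutes $z=-\xi$ in the first factor. This turns the second
sum into $\sum_{i<j}(2u_i-2u_j)\alpha(\xi_i,\xi_j)$.
\end{proof}

\subsection{Odd variables}
Adjoin odd variables $\theta_1,\dots,\theta_{2n}$. They anticommute with
forms and cochains of odd degree, and all commutators are graded. Put
\[
\gamma=\sum\theta_iy_i,\qquad
\delta=\sum z_i\frac{\partial}{\partial\theta_i},\qquad\text{so that}\quad
\delta\gamma=\ell,\quad\gamma^2=\epsilon\sum_r\theta_{2r-1}\theta_{2r}.
\]
Let $\Str$ be $T$ applied to the coefficient of $\theta_1\cdots\theta_{2n}$.
It kills the image of $\delta$, since $\delta$ lowers the degree in $\theta$.
By Lemma \ref{l-trace} it kills $z$-derivatives. By the same lemma it kills
$[a,m]$ when $a$ and $m$ are differential forms or alternating cochains with
values in $\mathcal P[\theta]$ and $\mathcal M[\theta]$.

If $B$ is a $1$-form or $1$-cochain with values in $\A$, then
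\[
[\gamma,B]_\epsilon=\sum_r\bigl(\theta_{2r-1}\,\partial_{q_r}B
-\theta_{2r}\,\partial_{p_r}B\bigr),
\]
and we have the basic formula
\begin{equation}\label{e-basic}
\Str\bigl(f\,e^{\ell+[\gamma,B]_\epsilon}\bigr)
=(-1)^n\tau_{2n}(f\otimes B\otimes\cdots\otimes B).
\end{equation}
On the right, forms or cochains are multiplied in the order written. To see
\eqref{e-basic}, note that only the term $k=2n$ of \eqref{e-Duhamel}
contributes. Moving the $\theta$'s to the left past the $B$'s costs
$(-1)^{n(2n-1)}=(-1)^n$. The coefficient of $\theta_1\cdots\theta_{2n}$ is
then given by $\pi_{2n}$, because
$(\theta_{2r-1},\theta_{2r})\mapsto(-\theta_{2r},\theta_{2r-1})$ has
determinant one. Now apply Lemma \ref{l-corr}.

\subsection{Proof of Theorem \ref{t-cocycle}}\label{ss-proof}
The maps $\mu$, $\alpha_{ij}$ and $\pi_{2n}$ are invariant, and $\pi_{2n}$
differentiates each of $a_1,\dots,a_{2n}$. So $\tau_{2n}$ is invariant and
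normalized. Part (ii) holds because
$\pi_{2n}c_{2n}=(2n)!\,1\otimes\cdots\otimes1$ and $\Delta_{2n}$ has volume
$1/(2n)!$.

Consider the algebra of Hochschild cochains $\A^{\otimes k}\to\A[[z]]$ under
the cup product, with the $\theta_i$ adjoined. Let $b$ be $\epsilon^{-1}$
times the Hochschild differential. Then $b+\delta$ is a derivation of square
zero, and $b\gamma=[\gamma,\id]_\epsilon$, where $\id$ is the identity
$1$-cochain. Put
\[
\F=(b+\delta)\gamma=\ell+[\gamma,\id]_\epsilon .
\]
Then $(b+\delta)e^\F=0$. Hence the coefficient $\Phi$ of
$\theta_1\cdots\theta_{2n}$ in $e^\F$ satisfies $b\Phi=0$. By
\eqref{e-basic},
\[
T\bigl(a_0\Phi(a_1,\dots,a_{2n})\bigr)
=(-1)^n\tau_{2n}(a_0\otimes\cdots\otimes a_{2n}).
\]
Since $T$ is a trace, the equation $T(a_0\,b\Phi(a_1,\dots,a_{2n+1}))=0$ is
the identity in (i).

For (iii), let $\iota_a$ insert $a$ into a cochain in all positions, with
alternating signs. This is an odd derivation of the cup product. As $a$ is
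quadratic, $\iota_a\F=[a,\gamma]_\epsilon=\sum c_jy_j$, where the $c_j$ are
linear forms in $\theta$. On the other hand $y_j=\partial_{z_j}\F$. Two
derivations which agree on $\F$ agree on $e^\F$, so
\begin{equation}\label{e-iota}
\iota_ae^\F=\sum_jc_j\,\partial_{z_j}e^\F .
\end{equation}
Therefore $\Str(a_0\,\iota_ae^\F)=0$, which is (iii). \qed

\section{Lie algebra cochains}\label{s-Lie}

For $N\ge1$ let $\g=\mathfrak{gl}_N(\A)$, with bracket $[\ ,\ ]_\epsilon$.
Let $\h=\spn\oplus\mathfrak{gl}_N$ be the $K$-span of the quadratic scalar
matrices and the constant matrices. For $v_i=M_i\otimes a_i\in\g$ define
\begin{multline*}
\Theta^N_{2n}(v_1,\dots,v_{2n})(v_0)=\sum_{\sigma\in S_{2n}}\sign(\sigma)\,
\tr(M_0M_{\sigma(1)}\cdots M_{\sigma(2n)})\\
\times\tau_{2n}(a_0\otimes a_{\sigma(1)}\otimes\cdots\otimes a_{\sigma(2n)}),
\end{multline*}
and let $\ev\Theta^N_{2n}$ be its value at $v_0=1$. By Theorem
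\ref{t-cocycle}, $\Theta^N_{2n}$ vanishes if one of $v_1,\dots,v_{2n}$ lies
in $\h$.

We multiply alternating cochains on $\g$ by the shuffle product, and let $d$
be the differential for the trivial action on their values. For matrix
coefficients we include the matrix trace in $\Str$. The identity map of $\g$
is a $1$-cochain with $d\,\id+\frac12[\id,\id]_\epsilon=0$, and
\eqref{e-basic} becomes
\begin{equation}\label{e-ev}
\Str\,e^{\ell+[\gamma,\id]_\epsilon}=(-1)^n\ev\Theta^N_{2n}.
\end{equation}

\section{The canonical trace of a symplectic manifold}\label{s-trace}

\subsection{Fedosov connections}\label{ss-Fedosov}
We recall the setting from \cite[Chapter 5]{F}. Let $E$ be the bundle with
fibre $\A^+$ associated with the symplectic frame bundle of $M$. The model of
a Fedosov connection lives on an open set $V\subset\RR^{2n}$ with
$\omega^\circ=\sum dx_{2r}\wedge dx_{2r-1}$. It is
\[
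D^\circ=d+[A^\circ,\ ]_\epsilon,\qquad
A^\circ=\sum_r(q_r\,dx_{2r-1}-p_r\,dx_{2r}).
\]
In general, a Fedosov connection is a flat connection
$D=\nabla+[A,\ ]_\epsilon$ on $E$, where $\nabla$ is a symplectic connection
and $A\in\Omega^1(M,E)$ agrees with $A^\circ$ in Darboux coordinates up to
terms of degree at least two. In a local frame $D=d+[B,\ ]_\epsilon$ with
$B=\Gamma+A$, where $\Gamma$ is the $\spn$-valued connection form of
$\nabla$. Flatness means that the Weyl curvature
$\Omega=dB+\frac12[B,B]_\epsilon$ is central. It is then a closed form.

Let $\A_D(M)$ be the algebra of horizontal sections. We use two theorems of
Fedosov. First, $f\mapsto f|_{y=0}$ is a support-preserving bijection from
$\A_D(M)$ onto $C^\infty(M)[[\epsilon]]$. Second, every point has a
neighbourhood $U$ with a \emph{trivialization}
$\phi:(E|_U,D)\to(E|_V,D^\circ)$ \cite[Theorem 5.5.1]{F}. This is an
isomorphism of bundles of filtered $\CC[[\epsilon]]$-algebras with
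connection. The underlying map $U\to V$ preserves Poisson brackets and so is
a Darboux chart.

A $K$-linear trace on the compactly supported elements of
$\A_D(M)[\epsilon^{-1}]$ is \emph{normalized} if, for every trivialization
and every $f$ supported in its domain, its value on $f$ is
\[
\frac1{(2\pi\ii\epsilon)^n}\int_V\phi(f)|_{y=0}\,\frac{(\omega^\circ)^n}{n!}.
\]
By a partition of unity there is at most one normalized trace.

A \emph{gauge equivalence} is a smooth family $D_t$, $0\le t\le1$, of Fedosov
connections, with sections $\lambda_t$ of $E$ such that
\begin{equation}\label{e-gauge}
\partial_tD_t=[D_t\lambda_t,\ ]_\epsilon .
\end{equation}
The corresponding isomorphism sends $f_0$ to $f_1$, where the
$f_t\in\A_{D_t}(M)$ solve $\partial_tf_t=-[\lambda_t,f_t]_\epsilon$.

\subsection{The trace density}
For a flat connection $D=\nabla+[A,\ ]_\epsilon$ and an $E$-valued form $f$
put
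\[
\psi_D(f)=(-1)^n\tau_{2n}(f\otimes A\otimes\cdots\otimes A).
\]
This does not depend on the frame, since $\tau_{2n}$ is invariant. For a
section $f$, its value on vector fields $\xi_1,\dots,\xi_{2n}$ is
$(-1)^n\Theta^1_{2n}(A(\xi_1),\dots,A(\xi_{2n}))(f)$. So by
Sect.~\ref{s-Lie} we may add to $A$ any $1$-form with values in
$\spn\oplus K$. In particular $\psi_D$ depends only on $D$, and in a local
frame we may replace $A$ by $B$. Since $D\gamma=[\gamma,B]_\epsilon$, formula
\eqref{e-basic} gives
\[
\psi_D(f)=\Str\bigl(f\,e^{(D+\delta)\gamma}\bigr).
\]
Now $(D+\delta)^2=0$ and $\Str\circ(D+\delta)=d\circ\Str$. Hence
\begin{equation}\label{e-chain}
d\,\psi_D(f)=\psi_D(Df).
\end{equation}
This argument is valid over a base of any dimension.

\begin{proposition}\label{p-homotopy}
Let $D_t=\nabla+[A_t,\ ]_\epsilon$ be flat connections obeying
\eqref{e-gauge}, and let $f_t$ be $D_t$-horizontal sections supported in a
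fixed compact set. Then, modulo differentials of compactly supported forms,
\[
\psi_{D_1}(f_1)-\psi_{D_0}(f_0)\equiv
\int_0^1\psi_{D_t}\bigl(\partial_tf_t+[\lambda_t,f_t]_\epsilon\bigr)\,dt .
\]
\end{proposition}

\begin{proof}
By \eqref{e-gauge}, the connection
$\hat D=D_t+dt\,(\partial_t+[\lambda_t,\ ]_\epsilon)$ on $[0,1]\times M$ is
flat. By \eqref{e-chain},
\[
d\,\psi_{\hat D}(f)=dt\wedge
\psi_{D_t}\bigl(\partial_tf_t+[\lambda_t,f_t]_\epsilon\bigr).
\]
Integrate over $[0,1]$.
\end{proof}

\begin{thm}\label{t-trace}
The unique normalized trace on $\A_D(M)$ is
\[
\Tr_D(f)=\frac1{(2\pi\ii\epsilon)^n}\int_M\psi_D(f).
\]
It is preserved by the isomorphisms coming from gauge equivalences.
\end{thm}

\begin{proof}
Take the formula as the definition of $\Tr_D$. If $g$ is horizontal, the
constant family $D_t=D$, $f_t=f$, $\lambda_t=g$ obeys \eqref{e-gauge}. So
Proposition \ref{p-homotopy} gives $\Tr_D[g,f]=0$. For a gauge equivalence
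the right-hand side of the proposition vanishes, which proves the last
assertion.

It remains to check the normalization. Let $\phi$ be a trivialization, and
identify $U$ with $V$. Then $\phi$ is a smooth family of automorphisms of
$\A^+$. Its linear part is symplectic and can be absorbed in the frame, so we
may assume that $\phi-1$ raises the degree. Then $\Lambda=\log\phi$ is a
derivation. Applying $\Lambda$ to the commutation relations shows that
$\sum(\Lambda q_r\,dp_r-\Lambda p_r\,dq_r)$ is a closed form in $y$. Its
primitive $\lambda$ vanishing at $y=0$ satisfies
$\Lambda=[\lambda,\ ]_\epsilon$. Put
\[
D_t=e^{t\Lambda}De^{-t\Lambda},\qquad f_t=e^{t\Lambda}f,\qquad
\lambda_t=-\lambda .
\]
Then \eqref{e-gauge} holds and $\partial_tf_t+[\lambda_t,f_t]_\epsilon=0$.
The proposition gives $\int\psi_D(f)=\int\psi_{D^\circ}(\phi f)$.

Finally, $A^\circ$ is linear in $y$. So after $\pi_{2n}$ has acted, all the
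$\alpha_{ij}$ act by zero, and for any section $g$
\[
\psi_{D^\circ}(g)=(-1)^ng|_{y=0}\;\partial_{y_1}A^\circ\wedge\cdots\wedge
\partial_{y_{2n}}A^\circ=g|_{y=0}\,\frac{(\omega^\circ)^n}{n!}.\qedhere
\]
\end{proof}

\section{The local Riemann--Roch--Hirzebruch formula}\label{s-RRH}

\subsection{Statement}
Let $\g$ and $\h$ be as in Sect.~\ref{s-Lie}. Let $\pr:\g\to\h$ be an
$\h$-equivariant projection. For example,
$\pr(M\otimes a)=\frac1N\tr(M)\,a_2\oplus Ma_0$, where $a_j$ is the part of
$a$ of degree $j$ in $y$. Its curvature is the $2$-cochain
\[
C(v,w)=[\pr\,v,\pr\,w]_\epsilon-\pr[v,w]_\epsilon,
\]
with components $C_1$ in $\spn$ and $C_2$ in $\mathfrak{gl}_N$. The
Chern--Weil homomorphism evaluates invariant polynomials on $C$. For
$X\in\spn$, viewed as a $2n\times2n$ matrix, put
\[
\Ahat(X)=\det\Bigl(\frac{X/2}{\sinh(X/2)}\Bigr)^{1/2}.
\]

\begin{thm}\label{t-RRH}
For all $n$ and $N$, the cochain $\ev\Theta^N_{2n}$ is a relative cocycle.
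Its class in $H^{2n}(\g,\h;K)$ is that of the component of degree $2n$ of
\[
(-1)^n\,\Ahat(\epsilon C_1)\,\tr e^{C_2}.
\]
\end{thm}

\subsection{Quadratic exponents}
The only computation needed is a version of the familiar one for the harmonic
oscillator.

\begin{lemma}\label{l-Ahat}
As formal power series in $Q\in\spn$, we have
$T(e^{\ell+Q})=\Ahat(\epsilon Q)$.
\end{lemma}

\begin{proof}
By \eqref{e-Duhamel} and Lemma \ref{l-corr}, the homogeneous terms on the
left are invariant polynomials. So we may take $Q=\sum t_r\,p_r\cdot q_r$,
whose eigenvalues are $\pm t_r$. Put $H=\ell+Q$ and $Z=T(e^H)$. Fix $r$,
write $p,q,t$ for $p_r,q_r,t_r$, and let $\dot Z=\partial Z/\partial t$.

For $a\in\A$ the element $e^{uH}ae^{(1-u)H}=(e^{u\ad H}a)e^H$ has
coefficients in $\mathcal M$. Its $u$-derivative is a commutator with $H$, so
its trace does not depend on $u$. Hence $\dot Z=T((p\cdot q)e^H)$. Now
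consider
\[
G(u)=T\bigl(q\,e^{uH}p\,e^{(1-u)H}\bigr).
\]
Since $qp=p\cdot q-\epsilon/2$ and $pq=p\cdot q+\epsilon/2$, and since
$\partial H/\partial z_{2r-1}=p$, Lemma \ref{l-trace} gives
\begin{gather*}
G(0)=\dot Z-\frac\epsilon2Z,\qquad G(1)=\dot Z+\frac\epsilon2Z,\\
\int_0^1G(u)\,du=T\bigl(\partial_{z_{2r-1}}(q\,e^H)\bigr)=0 .
\end{gather*}
From $[H,p]=-\epsilon(tp+z_{2r})$ we see that $G'+\epsilon tG$ does not
depend on $u$. Integrating it over $[0,1]$ shows that its value is
$\epsilon Z$. Thus $e^{\epsilon tu}(tG(u)-Z)$ is constant in $u$. With
$s=\epsilon t/2$, comparison of $u=1$ and $u=0$ gives
\[
e^{s}(t\dot Z-Z+sZ)=e^{-s}(t\dot Z-Z-sZ).
\]
This says that $Z\sinh(s)/s$ does not depend on $t$. It holds for each $r$,
and $Z=1$ at $Q=0$. Therefore
\[
Z=\prod_r\frac{\epsilon t_r/2}{\sinh(\epsilon t_r/2)}.\qedhere
\]
\end{proof}

\subsection{The Chern character}
We treat two cases at once. The first is that of alternating cochains on
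$\g$. The second is that of differential forms on the symplectic frame bundle
of $M$, where we take $N=1$ and replace $\h$ by $\spn$.

In both cases there are contractions $\iota_a$ and Lie derivatives
$L_a=[d,\iota_a]$ for $a\in\h$. An element killed by all of them is
\emph{basic}. Basic elements are relative cochains in the first case and
forms on $M$ in the second. A \emph{connection} is a $\g$-valued element $B$
of degree one with $\iota_aB=a$ and $L_aB=-[a,B]_\epsilon$ for $a\in\h$. Its
curvature $F_B=dB+\frac12[B,B]_\epsilon$ satisfies $\iota_aF_B=0$.

Put $\mathbb B=\gamma+B/\epsilon$ and
\[
\F=(d+\delta)\mathbb B+\mathbb B^2
=\ell+\gamma^2+[\gamma,B]_\epsilon+F_B/\epsilon ,
\qquad \ch(B)=\Str e^{\F}.
\]

\begin{proposition}\label{p-ch}\
\begin{enumerate}
\item[(i)] $\ch(B)$ is closed and basic, and its basic cohomology class does
not depend on $B$.
\item[(ii)] If $B$ takes values in $\h$ and $F_B=F_1\oplus F_2$, then
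\[
\ch(B)=\epsilon^n\Ahat(F_1)\,\tr e^{F_2/\epsilon}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The Bianchi identity gives $(d+\delta)e^\F=-[\mathbb B,e^\F]$. Applying
$\Str$, we get $d\ch(B)=0$. For $a\in\h$, the element
$\iota_a\F=[a,\gamma]_\epsilon$ is a scalar matrix, bilinear in $\theta$ and
$y$. So \eqref{e-iota} holds again, and $\iota_a\ch(B)=0$. It follows that
$L_a\ch(B)=0$ as well.

Given two connections $B_0$ and $B_1$, adjoin $t$ and $dt$, and apply what we
have just proved to $B_t=(1-t)B_0+tB_1$. The resulting Chern character is
$\ch(B_t)+dt\,\beta_t$, where $\beta_t$ is basic and, in each degree,
polynomial in $t$. It is closed, so
\[
\ch(B_1)-\ch(B_0)=d\int_0^1\beta_t\,dt.
\]

(ii) Here $[\gamma,B]_\epsilon=\sum\zeta_jy_j$ with $\zeta_j$ even, central
and nilpotent. Adding this term to $\ell$ amounts to the translation
$z\mapsto z+\zeta$. By Taylor's formula this changes $e^\F$ only by
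$z$-derivatives, so the term may be dropped. The remaining terms $\gamma^2$,
$\ell+F_1/\epsilon$ and $F_2/\epsilon$ commute with each other. The
coefficient of $\theta_1\cdots\theta_{2n}$ in $e^{\gamma^2}$ is $\epsilon^n$,
and $T(e^{\ell+F_1/\epsilon})=\Ahat(F_1)$ by Lemma \ref{l-Ahat}.
\end{proof}

\subsection{Proof of Theorem \ref{t-RRH}}
The $1$-cochains $\id$ and $\pr$ are connections, with curvatures $0$ and
$C$. For the first,
\[
\ch(\id)=\Str\bigl(e^{\gamma^2}e^{\ell+[\gamma,\id]_\epsilon}\bigr).
\]
In degree $2n$ the second factor already contains all the $\theta_i$. So this
component is $(-1)^n\ev\Theta^N_{2n}$, by \eqref{e-ev}. For the second,
Proposition \ref{p-ch}(ii) gives
$\ch(\pr)=\epsilon^n\Ahat(C_1)\tr e^{C_2/\epsilon}$. By homogeneity this
agrees in degree $2n$ with $\Ahat(\epsilon C_1)\tr e^{C_2}$. Proposition
\ref{p-ch}(i) completes the proof. \qed

\subsection{The index formula}
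Let $M$ be compact. On the frame bundle, $\Gamma$ and $B=\Gamma+A$ are
connections. Their curvatures are the curvature $R$ of $\nabla$ and the
central form $\Omega$. Hence $\ch(\Gamma)=\epsilon^n\Ahat(R)$, and
\[
e^{-\Omega/\epsilon}\ch(B)
=\Str\bigl(e^{\gamma^2}e^{\ell+[\gamma,B]_\epsilon}\bigr).
\]
By \eqref{e-basic}, the component of degree $2n$ on the right is
$\psi_D(1)$. Theorem \ref{t-trace} and Proposition \ref{p-ch}(i) now give
\[
\Tr_D(1)=\frac1{(2\pi\ii\epsilon)^n}\int_Me^{-\Omega/\epsilon}\ch(\Gamma)
=\frac1{(2\pi\ii)^n}\int_M\Ahat(R)\,e^{-\Omega/\epsilon}.
\]
Together with Theorem \ref{t-trace}, this proves Theorem \ref{t-main}. \qed

\end{document}
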